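\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pinching measures and the refined BMV lower bound]
{Pinching Measures along Power Curves and the Lower Bound
in the Refined BMV Conjecture}
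\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A45, 47A63; Secondary 46L51, 47A55}
\keywords{refined BMV conjecture, spectral pinching, positive planar
measure, Golden--Thompson inequality, Araki--Lieb--Thirring inequality,
Fuss--Catalan distribution}

\begin{document}
\begin{abstract}
We prove the lower bound in H\"agele's refined Bessis--Moussa--Villani
conjecture for all word averages and in all dimensions. For positive
elements $A,B$ of a finite von Neumann algebra, the mean trace of the
words with $n$ letters $A$ and $m$ letters $B$ satisfies
\[
\cA_{n,m}(A,B)\ge\tau\bigl((A^{n/2m}BA^{n/2m})^m\bigr).
\]
The right side dominates both $\tau\exp(n\log A+m\log B)$ and the
pinching bound of Dinh, Le and Vuong. For $m\ge2$, equality holds only
for commuting pairs. The inequality comes from a comparison theorem
for the planar pinching measure along the curves $a^pb=c$. For $n=m$
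we prove a stronger estimate, which determines the best lower bound
of Araki--Lieb--Thirring type.
\end{abstract}
\maketitle

\section{Introduction}

For positive semidefinite matrices $A,B$, let $\cA_{n,m}(A,B)$ be the
mean of the traces of the $\binom{n+m}{n}$ words with $n$ letters $A$
and $m$ letters $B$. By a theorem of Lieb and Seiringer \cite{LS}, the
Bessis--Moussa--Villani (BMV) conjecture \cite{BMV} amounts to
$\cA_{n,m}(A,B)\ge0$, and this was established by Stahl \cite{Stahl}.
H\"agele proposed a quantitative version, listed as Problem~40 of the
Open Quantum Problems \cite{OQP}:
\begin{equation}\label{eq:refined}
\Tr\exp(n\log A+m\log B)\le\cA_{n,m}(A,B)\le\Tr(A^nB^m).
\end{equation}
Cha and Lee \cite{Cha} disproved the upper bound. The lower bound,
which for $n=m=1$ is the Golden--Thompson inequality, has remained open.

Two recent lines of work give lower bounds for word averages. The first
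uses the pinching $D=E_A(B)$ of $B$ onto the commutant of $A$.
Dinh \cite{Dinh} conjectured that
\begin{equation}\label{eq:corrected}
\cA_{n,m}(A,B)\ge\Tr(A^nD^m).
\end{equation}
Building on the tracial joint spectral measures of Hein\"avaara
\cite{Hein}, Dinh, Le and Vuong \cite{DLV} proved this by constructing
a positive measure $\zeta_{A,B}$ on the plane with
\begin{equation}\label{eq:intro-planar}
\Tr f(xA+yB)-\Tr f(xA+yD)=y^2\int f''(xa+yb)\,d\zeta_{A,B}(a,b).
\end{equation}
P\u aunescu, R\u adulescu and Thom \cite{PRT} carried the BMV theorem
over to finite von Neumann algebras, and Dinh, Ho and Le \cite{DHL} did
the same for \eqref{eq:corrected} and \eqref{eq:intro-planar}. Pinching
can lose a great deal, however. Take a diagonal $d\times d$ matrix $A$
with distinct entries close to $1$, and let $B$ be the projection onto
the vector $(1,\dots,1)$. Then $\cA_{n,m}(A,B)$ is close to $1$, while
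$\Tr(A^nD^m)$ is close to $d^{1-m}$.

The second line is due to H\"agele \cite{Haegele}. He observed that the
lower bound in \eqref{eq:refined} would follow from
$\cA_{n,m}(A,B)\ge\Tr(A^{n/m}B)^m$. He proved this inequality for
$m\le2$, for $2\times2$ matrices, and, with a computer certificate, for
$3\times3$ matrices when $(n,m)$ is $(3,3)$ or $(4,3)$. In general
dimension, the case $n=m=3$ was left open.

We prove it for all $n,m$, in every von Neumann algebra with a faithful
normal finite trace $\tau$. This gives the chain
\begin{equation}\label{eq:intro-main}
\cA_{n,m}(A,B)\ge\tau\bigl((A^{n/2m}BA^{n/2m})^m\bigr)
\ge\max\bigl\{\tau(A^nD^m),\ \tau\exp(n\log A+m\log B)\bigr\}.
\end{equation}
Thus the lower half of \eqref{eq:refined} is true, and
\eqref{eq:corrected} is strengthened. In the example above, the new
bound is close to $1$.

Behind \eqref{eq:intro-main} is a new property of $\zeta_{A,B}$.
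Formula \eqref{eq:intro-planar} tests this measure on functions whose
level sets are lines. The level sets of $a^nb^m$ are the curves
$a^pb=c$ with $p=n/m$. Put $M=A^{p/2}BA^{p/2}$, and let $\nu_{E_A,M}$
be the one-dimensional loss measure of $M$ introduced in \cite{DLV}.
Our main theorem states that
\begin{equation}\label{eq:intro-tail}
\int_{\{a^pb\ge c\}}\frac{d\zeta_{A,B}(a,b)}{b^2}
\ge\int_c^\infty\frac{d\nu_{E_A,M}(s)}{s^2}
\qquad(p,c>0).
\end{equation}
Positivity of $\zeta_{A,B}$ says only that the left side is
nonnegative. Integrating \eqref{eq:intro-tail} against $c^{m-1}\,dc$
gives the first inequality in \eqref{eq:intro-main}.

The proof follows the plan of the sharp Lieb--Thirring inequality with
exponent $3/2$ \cite{LT,LW}: one starts from an exact trace identity,
discards a nonnegative term, and uses monotonicity in the potential.
Here the discarded term is controlled by $\zeta_{A,B}$. The main work
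is to obtain the monotonicity, since the boundary of the region in
\eqref{eq:intro-tail} is curved. We get it by writing the contribution
from below the curve as a positive mixture of eigenvalue counting
functions of $tA+(1-t)B$. The mixing measure turns out to be a
Fuss--Catalan distribution.

One can ask for more. The middle term of \eqref{eq:intro-main} is the
member $r=m$ of the Araki--Lieb--Thirring family
\begin{equation}\label{eq:Tr}
T_r=\tau\bigl((A^{n/2r}B^{m/r}A^{n/2r})^r\bigr),\qquad r>0,
\end{equation}
which increases as $r$ decreases. We show that $\cA_{n,m}\ge T_r$
forces $r\ge nm/(n+m-1)$, so $r=m$ is the best choice independent of
$n$. For $n=m$, a second trace identity shows that this necessary
condition is also sufficient. It is sufficient as well when
$\min(n,m)\le2$. For the remaining pairs $(n,m)$ we do not determine
the least admissible $r$.

In Section~\ref{sec:curves} we evaluate the planar measure on functions
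of $a^pb$, and in Section~\ref{sec:main} we prove \eqref{eq:intro-tail}.
The word inequalities and a quantitative form of Stahl's theorem are
deduced in Section~\ref{sec:words}. The best exponent is the subject of
Section~\ref{sec:alt}.

\subsection*{Declaration of AI use}
This paper was produced by an AI system and has not been refereed.
No proof depends on a computer calculation.

\section{The planar measure along power curves}\label{sec:curves}

Throughout, $\tau$ is a faithful normal finite trace on a von Neumann
algebra $\cM$. The reader may take $\cM=M_d(\mathbb C)$ and $\tau=\Tr$.
We write $X>0$ when $X$ is positive and invertible, and $I_X$ for the
smallest interval containing the spectrum of a selfadjoint $X$. The map
$E_A$ is the trace-preserving conditional expectation onto
$\{A\}'\cap\cM$, and $D=E_A(B)$.

We use two standard facts. For selfadjoint $X\le Y$ and real $s$,
\begin{equation}\label{eq:minmax}
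\tau\bigl(\one_{(-\infty,s)}(Y)\bigr)\le\tau\bigl(\one_{(-\infty,s)}(X)\bigr),
\end{equation}
and hence $\tau f(X)\le\tau f(Y)$ for continuous nondecreasing $f$.
For $X,Y>0$, multiplicativity of the determinant \cite{FK} gives
\begin{equation}\label{eq:det}
\tau\log(XYX)=2\tau\log X+\tau\log Y.
\end{equation}
We also use the following result. It is
\cite[Theorem~3.1 and Proposition~3.4]{DLV} for matrices and
\cite[Theorem~8 and Proposition~7]{DHL} in general.

\begin{theorem}[\cite{DLV,DHL}]\label{thm:zeta}
For selfadjoint $A,B\in\cM$ there is exactly one finite positive
measure $\zeta_{A,B}$ on $\R^2$ with compact support such that
\begin{equation}\label{eq:planar}
\tau f(xA+yB)-\tau f(xA+yD)=y^2\int f''(xa+yb)\,d\zeta_{A,B}(a,b)
\end{equation}
for all $x,y\in\R$ and $f\in C^2(\R)$. Its support lies in
$I_A\times I_B$, its second marginal is absolutely continuous, and it
is zero when $AB=BA$.
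\end{theorem}

With $f(v)=v^{n+m}$, comparison of coefficients in \eqref{eq:planar}
yields the identity of \cite{DLV}
\begin{equation}\label{eq:moments}
\cA_{n,m}(A,B)=\tau(A^nD^m)+m(m-1)\int a^nb^{m-2}\,d\zeta_{A,B},
\qquad n\ge0,\ m\ge2.
\end{equation}

Now let $A,B\ge0$, fix $p>0$, and put
\[
q=p+1,\qquad M=A^{p/2}BA^{p/2}.
\]
Then $E_A(M)=A^pD$. The spectra of $M$ and $A^pD$, and the values of
$a^pb$ on the support of $\zeta_{A,B}$, lie in
$[0,\|A\|^p\|B\|]$. If $A,B>0$, they are bounded away from zero.

\begin{definition}\label{def:Lambda}
Let $f$ be $C^1$ and piecewise $C^2$ on $[0,\infty)$, or on
$(0,\infty)$ if $A,B>0$. With $f''$ denoting the right second
derivative, set
\[
\Lambda_{A,B}(f)=\tau f(A^pD)+\int a^{2p}f''(a^pb)\,d\zeta_{A,B}(a,b).
\]
\end{definition}

We write $s$ for the variable of $f$. The functional $\Lambda_{A,B}$ is
linear, and
\begin{equation}\label{eq:pos}
\Lambda_{A,B}(f)\ge0\quad\text{if $f$ is nonnegative and convex.}
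\end{equation}
By \eqref{eq:moments},
\begin{equation}\label{eq:words}
\Lambda_{A,B}(s^m)=\cA_{n,m}(A,B)\quad\text{if $p=n/m$ and $m\ge2$.}
\end{equation}

\begin{lemma}\label{lem:exact}
Let $A,B>0$. If $f$ is a linear combination of $1$, $s$ and $\log s$,
then
\begin{equation}\label{eq:sumrule}
\Lambda_{A,B}(f)=\tau f(M).
\end{equation}
Moreover, for $w>0$,
\begin{equation}\label{eq:negative}
\Lambda_{A,B}(s^{-w})=\frac{\Gamma(qw)}{\Gamma(pw)\Gamma(w)}
\int_0^1\tau(X_t^{-w})\,\frac{dt}{t(1-t)},
\qquad
X_t=\frac{(tA+(1-t)B)^q}{t^p(1-t)}.
\end{equation}
\end{lemma}

\begin{proof}
For affine $f$, \eqref{eq:sumrule} follows from $\tau(A^pD)=\tau(M)$.
For the logarithm, use \eqref{eq:planar} with $(x,y)=(0,1)$ and then
\eqref{eq:det}:
\[
\Lambda_{A,B}(\log)=p\,\tau\log A+\tau\log D-\int b^{-2}\,d\zeta_{A,B}
=p\,\tau\log A+\tau\log B=\tau\log M.
\]
For $a,b>0$, Euler's beta integral gives
\[
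(a^pb)^{-w}=\frac{\Gamma(qw)}{\Gamma(pw)\Gamma(w)}
\int_0^1\bigl(ta+(1-t)b\bigr)^{-qw}\,t^{pw-1}(1-t)^{w-1}\,dt.
\]
On $I_A\times I_B$, the integrand and its first two derivatives in $b$
are bounded by a multiple of $t^{pw-1}(1-t)^{w-1}$. We may therefore
apply the functional
$\Phi\mapsto\tau\Phi(A,D)+\int\partial_b^2\Phi\,d\zeta_{A,B}$ under the
integral sign. It sends the left side to $\Lambda_{A,B}(s^{-w})$.
By \eqref{eq:planar}, it sends $(ta+(1-t)b)^{-qw}$ to
$\tau\bigl((tA+(1-t)B)^{-qw}\bigr)$.
\end{proof}

For a function $h$ on $(0,\infty)$ and $c>0$, we split $h(s/c)$ at
$s=c$ and write
\[
h_c^\up(s)=h(s/c)\one_{\{s\ge c\}},\qquad
h_c^\dn(s)=h(s/c)\one_{\{s<c\}},
\]
with $h_c^\up(0)=0$. Call $h$ \emph{admissible} if it is $C^2$ and
convex and $h(1)=h'(1)=0$. In that case $h_c^\up$ and $h_c^\dn$ are
nonnegative, convex, $C^1$ and piecewise $C^2$.

\begin{lemma}\label{lem:mellin}
Let $h$ be admissible. If $A,B\ge0$ and $m\ge2$ is real, then
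\begin{equation}\label{eq:mellin-up}
\int_0^\infty\Lambda_{A,B}(h_c^\up)\,c^{m-1}\,dc
=\Lambda_{A,B}(s^m)\int_1^\infty h(u)u^{-m-1}\,du.
\end{equation}
If $A,B>0$ and $w>0$, then
\begin{equation}\label{eq:mellin-down}
\int_0^\infty\Lambda_{A,B}(h_c^\dn)\,c^{-w-1}\,dc
=\Lambda_{A,B}(s^{-w})\int_0^1h(u)u^{w-1}\,du.
\end{equation}
In each case we assume that the integral on the right is finite.
\end{lemma}

\begin{proof}
Let $\kappa=\int_1^\infty h(u)u^{-m-1}\,du$. Inserting
$h(u)=\int_1^u(u-v)h''(v)\,dv$ shows that
$\int_1^\infty h''(v)v^{1-m}\,dv=m(m-1)\kappa$. For $s>0$, the
substitution $u=s/c$ then gives
\[
\int_0^\infty h_c^\up(s)c^{m-1}\,dc=\kappa s^m,\qquad
\int_0^\infty(h_c^\up)''(s)c^{m-1}\,dc=\kappa m(m-1)s^{m-2}.
\]
The first identity also holds at $s=0$. The second is not needed there,
because $a^{2p}\,d\zeta_{A,B}$ gives no mass to $\{ab=0\}$.
Tonelli's theorem proves \eqref{eq:mellin-up}. The proof of
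\eqref{eq:mellin-down} is the same, with
$h(u)=\int_u^1(v-u)h''(v)\,dv$ and
$\int_0^1h''(v)v^{w+1}\,dv=w(w+1)\int_0^1h(u)u^{w-1}\,du$.
\end{proof}

\section{Comparison of the planar and one-dimensional loss measures}
\label{sec:main}

Let $\ell(s)=s-1-\log s$. This function is admissible, and for $w>0$
and $m>1$,
\begin{equation}\label{eq:ell}
\int_0^1\ell(u)u^{w-1}\,du=\frac1{w^2(w+1)},\qquad
\int_1^\infty\ell(u)u^{-m-1}\,du=\frac1{m^2(m-1)}.
\end{equation}
For $A,B\ge0$ and $c>0$, define
\[
\Delta(c)=\Lambda_{A,B}(\ell_c^\up)-\tau\ell_c^\up(M).
\]
The loss measure of \cite[Section~2]{DLV} is the positive measure
\[
d\nu_{E_A,M}(s)=\bigl[\tau(M-s)_+-\tau(A^pD-s)_+\bigr]\,ds.
\]
Since $\ell_c^\up(v)=\int_c^\infty(v-s)_+s^{-2}\,ds$, we have
\begin{equation}\label{eq:Delta}
\Delta(c)=\int_{\{a^pb\ge c\}}\frac{d\zeta_{A,B}(a,b)}{b^2}
-\int_c^\infty\frac{d\nu_{E_A,M}(s)}{s^2}.
\end{equation}
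We can now state our main result.

\begin{theorem}\label{thm:main}
Let $A,B\ge0$ and $p>0$. Then
\[
\Delta(c)\ge0\qquad\text{for every }c>0,
\]
and $\Delta(c)=0$ for $c>\|A\|^p\|B\|$. For every real $m\ge2$,
\begin{equation}\label{eq:power}
\Lambda_{A,B}(s^m)-\tau(M^m)=m^2(m-1)\int_0^\infty c^{m-1}\Delta(c)\,dc.
\end{equation}
If $A,B>0$, then $\Delta$ vanishes near zero, and every
$f\in C^3(0,\infty)$ satisfies
\begin{equation}\label{eq:general}
\Lambda_{A,B}(f)-\tau f(M)=\int_0^\infty\bigl(c^2f''(c)\bigr)'\Delta(c)\,dc.
\end{equation}
Finally, for $A,B\ge0$, the function $\Delta$ is zero almost everywhere
if and only if $AB=BA$.
\end{theorem}

The key to the proof is that $\Lambda_{A,B}(\ell_c^\dn)$ decreases as
$B$ increases. This cannot be read off from
Definition~\ref{def:Lambda}, where the measure itself depends on $B$.
We derive it from \eqref{eq:negative} by inverting a Mellin transform.
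The first lemma supplies the positive measure needed for the inversion.

\begin{lemma}\label{lem:fuss}
For every $p>0$ there is a positive measure $\sigma_p$ on $(0,\infty)$
such that
\begin{equation}\label{eq:fuss}
\int\eta^w\,d\sigma_p(\eta)
=\frac{\Gamma(qw+1)}{\Gamma(pw+1)\Gamma(w+2)},\qquad w>0.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right side by $\mu(w)$. On
$\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$, put
$L(z)=-p\log z-\log(1-z)$, with principal branches. Cauchy's beta
integral \cite[5.12.8]{DLMF} states that
\[
\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}
\frac{dz}{z^\alpha(1-z)^\beta}
=\frac{\Gamma(\alpha+\beta-1)}{\Gamma(\alpha)\Gamma(\beta)}
\qquad(0<x<1,\ \alpha,\beta>0,\ \alpha+\beta>1).
\]
Take $\alpha=pw$, $\beta=w+2$ and $x=p/q$, and integrate by parts:
\[
pw\,\mu(w)=\frac1{2\pi i}\int\frac{e^{wL(z)}}{(1-z)^2}\,dz
=-\frac{w}{2\pi i}\int\frac{e^{wL(z)}L'(z)}{1-z}\,dz.
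\]
The last integrand is holomorphic in $\Omega$ and is $O(|z|^{-qw-2})$
at infinity. We may thus replace the vertical line by the curve
\[
z(\theta)=\frac{\sin p\theta}{\sin q\theta}\,e^{i\theta},\qquad
1-z(\theta)=\frac{\sin\theta}{\sin q\theta}\,e^{-ip\theta},
\qquad|\theta|<\frac\pi q.
\]
This curve lies in $\Omega$, passes through $z(0)=p/q$, and tends to
infinity at both ends. Along it $L$ is real, and
\[
\eta(\theta):=e^{L(z(\theta))}
=\frac{\sin^q(q\theta)}{\sin^p(p\theta)\sin\theta},
\qquad0<\theta<\frac\pi q.
\]
The derivative $L'(z)=(qz-p)/(z(1-z))$ vanishes only at $p/q$, and
$z'(\theta)\ne0$ because $\arg z(\theta)=\theta$. Hence $\eta'$ has no
zero in $(0,\pi/q)$. As $\eta>0$ and $\eta(\theta)\to0$ for
$\theta\to\pi/q$, we have $\eta'<0$ on this interval. Combining the two
conjugate halves of the curve gives
\[
\mu(w)=\frac1{\pi p}\int_0^{\pi/q}\eta(\theta)^w\,
\frac{\sin p\theta\,\sin q\theta}{\sin\theta}
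\Bigl(-\frac{\eta'(\theta)}{\eta(\theta)}\Bigr)\,d\theta.
\]
The weight multiplying $\eta(\theta)^w$ is positive and independent of
$w$. Its image under $\theta\mapsto\eta(\theta)$ is the required measure.
\end{proof}

\begin{lemma}\label{lem:count}
Let $h$ be admissible. Suppose that a positive measure $\sigma$ on
$(0,\infty)$ satisfies
\begin{equation}\label{eq:criterion}
\frac{\Gamma(qw)}{\Gamma(pw)\Gamma(w)}\int_0^1h(u)u^{w-1}\,du
=\frac1w\int\eta^w\,d\sigma(\eta)<\infty,\qquad w>0.
\end{equation}
Then, for $A,B>0$ and $c>0$,
\begin{equation}\label{eq:count}
\Lambda_{A,B}(h_c^\dn)=\int_0^1\!\int
\tau\bigl(\one_{(0,c\eta)}(X_t)\bigr)\,d\sigma(\eta)\,\frac{dt}{t(1-t)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:monotone}
\Lambda_{A,B}(h_c^\dn)\le\Lambda_{A,B'}(h_c^\dn)
\qquad\text{whenever }0<B'\le B.
\end{equation}
The hypothesis holds for $h=\ell$ and every $p>0$.
\end{lemma}

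\begin{proof}
Let $U(c)$ and $V(c)$ be the left and right sides of \eqref{eq:count}.
The integrand defining $V$ is lower semicontinuous in $(t,\eta,c)$, and
\[
\int_0^\infty\tau\bigl(\one_{(0,c\eta)}(X_t)\bigr)c^{-w-1}\,dc
=\frac{\eta^w}{w}\,\tau(X_t^{-w}).
\]
By Tonelli's theorem, \eqref{eq:criterion}, \eqref{eq:negative} and
\eqref{eq:mellin-down},
\[
\int_0^\infty V(c)c^{-w-1}\,dc
=\Lambda_{A,B}(s^{-w})\int_0^1h(u)u^{w-1}\,du
=\int_0^\infty U(c)c^{-w-1}\,dc
\]
for all $w>0$, and these integrals are finite. Uniqueness of the Mellin
transform gives $U=V$ almost everywhere. The function $V$ is left
continuous by monotone convergence. So is $U$, by bounded convergence,
since $(h_c^\dn)''(s)=c^{-2}h''(s/c)\one_{\{s<c\}}$. Therefore $U=V$
everywhere.

Next, $\one_{(0,c\eta)}(X_t)$ is the spectral projection of $tA+(1-t)B$
below the level $(c\eta\,t^p(1-t))^{1/q}$. By \eqref{eq:minmax}, its
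trace does not decrease when $B$ is replaced by $B'$. This proves
\eqref{eq:monotone}.

For $h=\ell$, by \eqref{eq:ell}, the left side of \eqref{eq:criterion}
equals
\[
\frac{\Gamma(qw)}{w^2(w+1)\Gamma(pw)\Gamma(w)}
=\frac{p}{qw}\cdot\frac{\Gamma(qw+1)}{\Gamma(pw+1)\Gamma(w+2)}.
\]
So Lemma~\ref{lem:fuss} allows us to take $\sigma=(p/q)\sigma_p$.
\end{proof}

\begin{remark}\label{rem:credit}
Up to a change of variable, $\sigma_p$ is a Fuss--Catalan distribution,
also called a free Bessel law. Its existence is known \cite{BBCC,Mlot},
and so are trigonometric formulas for its density \cite{Neuschel}. We
included a proof in order to have \eqref{eq:fuss} for all real
parameters.

The argument below is modelled on the derivation of the sharp
Lieb--Thirring inequality from a trace formula \cite{LT}, which Laptev
and Weidl \cite{LW} extended to matrix potentials. The function $\ell$
is familiar from the sum rule of Killip and Simon \cite{KS}. Passing to
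higher powers by integration over the level $c$ is the device of
Aizenman and Lieb \cite{AL}. Kumar and Meka \cite{KM} recently used
that device to prove the upper bound in \eqref{eq:refined} after
summation over all words of a given length.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Positivity for invertible elements.} Let $A,B>0$ and $c>0$.
Using functional calculus, put
\[
M'=\min(M,c),\qquad B'=A^{-p/2}M'A^{-p/2}.
\]
Then $0<B'\le B$. Apply in turn \eqref{eq:monotone}, then
\eqref{eq:pos} to $\ell_c^\up$ and the pair $(A,B')$, and then
\eqref{eq:sumrule} to the same pair. We get
\[
\Lambda_{A,B}(\ell_c^\dn)\le\Lambda_{A,B'}(\ell_c^\dn)
\le\Lambda_{A,B'}(\ell_c^\dn+\ell_c^\up)
=\tau\ell(M'/c)=\tau\ell_c^\dn(M).
\]
For the pair $(A,B)$, identity \eqref{eq:sumrule} reads
\[
\Lambda_{A,B}(\ell_c^\dn)+\Lambda_{A,B}(\ell_c^\up)
=\tau\ell_c^\dn(M)+\tau\ell_c^\up(M).
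\]
Subtraction gives $\Delta(c)\ge0$.

\emph{Positivity in general.} Let $A,B\ge0$ and $0<\varepsilon\le1$.
The pinching of $B+\varepsilon$ with respect to $A+\varepsilon$ is
$D+\varepsilon$. By the uniqueness in Theorem~\ref{thm:zeta},
$\zeta_{A+\varepsilon,B+\varepsilon}$ is the translate of $\zeta_{A,B}$
by $(\varepsilon,\varepsilon)$. As $\varepsilon\downarrow0$, the sets
\[
\{(a,b)\in I_A\times I_B:(a+\varepsilon)^p(b+\varepsilon)\ge c\}
\]
decrease to $\{(a,b)\in I_A\times I_B:a^pb\ge c\}$. On them,
$(b+\varepsilon)^{-2}\le c^{-2}(\|A\|+1)^{2p}$. Hence the integral term
in the defect of $(A+\varepsilon,B+\varepsilon)$ converges to that of
$(A,B)$. The two trace terms converge by norm continuity, so
$\Delta(c)\ge0$. For $c>\|A\|^p\|B\|$, all terms in $\Delta(c)$ vanish.

\emph{The integral formulas.} By \eqref{eq:ell},
$\int_0^\infty\tau\ell_c^\up(M)c^{m-1}\,dc=\tau(M^m)/(m^2(m-1))$.
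Together with \eqref{eq:mellin-up}, this proves \eqref{eq:power}.

Let $A,B>0$. Choose $0<c_0<c_1$ so that $(c_0,c_1)$ contains the spectra
of $M$ and $A^pD$ and the values of $a^pb$ on $I_A\times I_B$. Then
$\Delta(c)=0$ for $c\ge c_1$, and also for $c\le c_0$ by
\eqref{eq:sumrule}. The function
\[
f_0(s)=\int_{c_0}^{c_1}\bigl(c^2f''(c)\bigr)'\ell_c^\up(s)\,dc
\]
satisfies $s^2f_0''(s)=s^2f''(s)-c_0^2f''(c_0)$ on $(c_0,c_1)$. On that
interval, $f-f_0$ is therefore a combination of $1$, $s$ and $\log s$.
Now \eqref{eq:general} follows from \eqref{eq:sumrule} and Fubini's
theorem.

\emph{The equality case.} If $AB=BA$, then $\zeta_{A,B}=0$ and
$M=A^pD$, so $\Delta=0$. For the converse, let $\gamma$ be the joint
spectral measure of left and right multiplication by $A$ on
$L^2(\cM,\tau)$ at the vector $B$. It is a positive measure on $I_A^2$,
and
\begin{equation}\label{eq:gamma}
\int g_1(u)g_2(v)\,d\gamma(u,v)=\tau\bigl(g_1(A)Bg_2(A)B\bigr)
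\end{equation}
for continuous $g_1,g_2$. Sorting the words with two letters $B$ by the
distance between these letters gives
\begin{equation}\label{eq:twoB}
\cA_{n,2}(A,B)=\frac1{n+1}\sum_{j=0}^n\tau(A^jBA^{n-j}B).
\end{equation}
By \eqref{eq:moments} and \eqref{eq:twoB}, the identity
\[
\tau\bigl(g(A)D^2\bigr)+2\int g(a)\,d\zeta_{A,B}
=\int\!\int_0^1g\bigl(tu+(1-t)v\bigr)\,dt\,d\gamma(u,v)
\]
holds for monomials $g$, and hence for all continuous $g$. Taking
$g(a)=a^{2p}$ and using \eqref{eq:power} with $m=2$, we find
\[
4\int_0^\infty c\,\Delta(c)\,dc
=\int\Bigl[\int_0^1\bigl(tu+(1-t)v\bigr)^{2p}\,dt-(uv)^p\Bigr]d\gamma(u,v).
\]
The bracket is zero for $u=v$ and strictly positive for $u\ne v$. This
is clear if $uv=0$. Otherwise it follows from
$tu+(1-t)v>u^tv^{1-t}$ for $0<t<1$ and the convexity of the exponential.
Thus, if $\Delta=0$ almost everywhere, then $\gamma$ is carried by the
diagonal, and $\|AB-BA\|_2^2=\int(u-v)^2\,d\gamma=0$.
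\end{proof}

\section{The lower bound in the refined BMV conjecture}\label{sec:words}

Fix integers $n,m\ge1$, and let $T_r$ be as in \eqref{eq:Tr}. Both
$\cA_{n,m}(A,B)$ and $T_r$ are unchanged when $(A,n)$ and $(B,m)$ are
interchanged. The Araki--Lieb--Thirring inequality, due to Araki
\cite{Araki} for matrices and to Kosaki \cite{Kosaki} in general, says
that $T_r$ is a nonincreasing function of $r>0$. For $A,B>0$, the
Lie--Trotter formula identifies its limit, so that
\begin{equation}\label{eq:alt}
T_r\downarrow\tau\exp(n\log A+m\log B)\qquad(r\to\infty).
\end{equation}

\begin{theorem}\label{thm:words}
Let $A,B\ge0$ and $n,m\ge1$. Then
\begin{equation}\label{eq:chain}
\cA_{n,m}(A,B)\ge T_{\min(n,m)}
\ge\tau\bigl((A^{n/2m}BA^{n/2m})^m\bigr)\ge\tau(A^nD^m).
\end{equation}
If $A,B>0$, then also
\begin{equation}\label{eq:haegele}
\cA_{n,m}(A,B)\ge\tau\exp(n\log A+m\log B).
\end{equation}
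For $m\ge2$, the equality $\cA_{n,m}(A,B)=T_m$ holds exactly when
$AB=BA$, and the same is true of equality in \eqref{eq:haegele}.
\end{theorem}

\begin{proof}
Take $p=n/m$, so that $T_m=\tau(M^m)$. If $m=1$, then
$\cA_{n,1}(A,B)=\tau(A^nB)=T_1$. If $m\ge2$, then \eqref{eq:words} and
Theorem~\ref{thm:main} give
\[
\cA_{n,m}(A,B)-T_m=m^2(m-1)\int_0^\infty c^{m-1}\Delta(c)\,dc\ge0,
\]
with equality exactly when $AB=BA$. By symmetry, $\cA_{n,m}(A,B)\ge T_n$
as well. This proves the first inequality in \eqref{eq:chain}. The
second is the monotonicity of $T_r$. The third is the trace Jensen
inequality $\tau(M^m)\ge\tau(E_A(M)^m)$; see \cite[Theorem~2.2]{DLV}.

Inequality \eqref{eq:haegele} now follows from \eqref{eq:alt}, as in
\cite{Haegele}. Equality there forces $\cA_{n,m}(A,B)=T_m$, and it
clearly holds for commuting pairs.
\end{proof}

For singular $A$ or $B$, one defines the right side of
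\eqref{eq:haegele} as the limit for $A+\varepsilon$ and $B+\varepsilon$,
and the inequality persists. Letting $n\to\infty$ leads back to the
original form of the BMV theorem, with an explicit lower bound for each
derivative.

\begin{corollary}\label{cor:exp}
Let $H\in\cM$ be selfadjoint and $B\ge0$. For $m\ge1$ and $t\in\R$,
\[
(-1)^m\frac{d^m}{dt^m}\tau\bigl(e^{H-tB}\bigr)
\ge\tau\Bigl(\bigl(e^{(H-tB)/2m}\,B\,e^{(H-tB)/2m}\bigr)^m\Bigr).
\]
\end{corollary}

\begin{proof}
Replacing $H$ by $H-tB$, we may assume $t=0$. Since
\[
\tau\bigl(e^{xH+yB}\bigr)=\sum_{k,j\ge0}\frac{x^ky^j}{k!\,j!}\cA_{k,j}(H,B),
\]
the left side equals $\sum_k\cA_{k,m}(H,B)/k!$. Comparing coefficients
in the identity $\tau(e^{x(1+H/n)+yB})=e^x\tau(e^{xH/n+yB})$ gives
\[
\cA_{n,m}(1+H/n,B)=\sum_{k=0}^n\binom nkn^{-k}\cA_{k,m}(H,B).
\]
We have $|\cA_{k,m}(H,B)|\le\tau(1)\|H\|^k\|B\|^m$, so this sum converges
to $\sum_k\cA_{k,m}(H,B)/k!$ as $n\to\infty$. Apply \eqref{eq:chain}
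with $A=1+H/n$ for $n>\|H\|$, and note that $(1+H/n)^{n/2m}\to e^{H/2m}$
in norm.
\end{proof}

\section{The best Araki--Lieb--Thirring exponent}\label{sec:alt}

When $p=1$, there is one more function on which $\Lambda_{A,B}$ can be
evaluated exactly, namely $s^2$. This leads to an improvement of
Theorem~\ref{thm:words} on the diagonal. Note that for $n=m$ we have
$T_m=\tau((AB)^m)$ and $T_{m/2}=\tau(|AB|^m)$.

\begin{theorem}\label{thm:diagonal}
For $A,B\ge0$ and every integer $m\ge2$,
\begin{equation}\label{eq:diagonal}
\cA_{m,m}(A,B)\ge\frac1{2m-1}\,\tau\bigl((AB)^m\bigr)
+\frac{2m-2}{2m-1}\,\tau\bigl(|AB|^m\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By continuity, assume $A,B>0$. Take $p=1$, so that
$M=A^{1/2}BA^{1/2}$, and put $N=AB^2A$. By \eqref{eq:words} and
\eqref{eq:twoB},
\begin{equation}\label{eq:A22}
\Lambda_{A,B}(s^2)=\cA_{2,2}(A,B)=\tfrac13\tau(M^2)+\tfrac23\tau(N).
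\end{equation}
This is \eqref{eq:diagonal} for $m=2$, so let $m\ge3$.

\emph{A second trace identity.} Set
\[
\phi(s)=\tfrac34s^2-s-\tfrac12\log s+\tfrac14,\qquad
\chi(s)=\tfrac14s^2-s+\tfrac12\log s+\tfrac34.
\]
Then $\phi$ is admissible, $\chi(1)=0$, and
$\chi'(s)=(s-1)^2/(2s)\ge0$. By \eqref{eq:det},
$\tau\log N=2\tau\log M$. Together with \eqref{eq:sumrule} and
\eqref{eq:A22}, this gives
\begin{equation}\label{eq:sumrule2}
\Lambda_{A,B}(\phi_c^\dn+\phi_c^\up)
=\tau\chi(M/c)+\tfrac12\tau\ell(N/c^2),\qquad c>0.
\end{equation}

\emph{Monotonicity.} For $w>0$,
\[
\int_0^1\phi(u)u^{w-1}\,du=\frac{2w+1}{w^2(w+1)(w+2)}.
\]
For $h=\phi$ and $p=1$, the left side of \eqref{eq:criterion} is
therefore
\[
\frac1{4w}\cdot\frac{\Gamma(2w+3)}{\Gamma(w+2)\Gamma(w+3)}
=\frac1{4w}\int\eta^{w+1}\,d\sigma_1(\eta).
\]
Thus Lemma~\ref{lem:count} applies with $d\sigma=\frac14\eta\,d\sigma_1$,
and \eqref{eq:monotone} holds for $\phi$.

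\emph{Truncation.} This time we truncate $N$ instead of $M$. Put
\[
N'=\min(N,c^2),\qquad B'=(A^{-1}N'A^{-1})^{1/2},\qquad
M'=A^{1/2}B'A^{1/2}.
\]
Then $AB'^2A=N'$, $B'^2\le B^2$ and $B'^2\le c^2A^{-2}$. Since the square
root is operator monotone, $0<B'\le B$ and $B'\le cA^{-1}$. Hence
$M'\le M$ and $M'\le c$. Using \eqref{eq:monotone}, \eqref{eq:pos}, and
\eqref{eq:sumrule2} for the pair $(A,B')$, we obtain
\begin{align*}
\Lambda_{A,B}(\phi_c^\dn)
&\le\Lambda_{A,B'}(\phi_c^\dn+\phi_c^\up)
=\tau\chi_c^\dn(M')+\tfrac12\tau\ell_{c^2}^\dn(N)\\
&\le\tau\chi_c^\dn(M)+\tfrac12\tau\ell_{c^2}^\dn(N).
\end{align*}
In the last step we used that $\chi_c^\dn$ is continuous and
nondecreasing. Subtracting this from \eqref{eq:sumrule2} leaves
\begin{equation}\label{eq:level}
\Lambda_{A,B}(\phi_c^\up)\ge\tau\chi_c^\up(M)+\tfrac12\tau\ell_{c^2}^\up(N).
\end{equation}

\emph{Integration.} For $m>2$,
\[
\int_1^\infty\frac{\phi(u)}{u^{m+1}}\,du=\frac{2m-1}{m^2(m-1)(m-2)},
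\qquad
\int_1^\infty\frac{\chi(u)}{u^{m+1}}\,du=\frac1{m^2(m-1)(m-2)},
\]
and by \eqref{eq:ell},
\[
\frac12\int_0^\infty\ell_{c^2}^\up(s)c^{m-1}\,dc=\frac{2s^{m/2}}{m^2(m-2)}.
\]
Integrate \eqref{eq:level} against $m^2(m-1)(m-2)c^{m-1}\,dc$. By
\eqref{eq:mellin-up} and \eqref{eq:words}, the result is
\[
(2m-1)\cA_{m,m}(A,B)\ge\tau(M^m)+2(m-1)\tau(N^{m/2}).
\]
As $\tau(M^m)=\tau((AB)^m)$ and $\tau(N^{m/2})=\tau(|AB|^m)$, this is
\eqref{eq:diagonal}.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $n,m\ge1$, $r>0$ and $r_*=nm/(n+m-1)$.
\begin{enumerate}
\item[(i)] If $\cA_{n,m}(A,B)\ge T_r$ for all positive semidefinite
$2\times2$ matrices, then $r\ge r_*$.
\item[(ii)] If $n=m$ or $\min(n,m)\le2$, then $\cA_{n,m}(A,B)\ge T_r$
for all $r\ge r_*$ and all $A,B\ge0$ in $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A,B$ be rank-one projections with $\Tr(AB)=k\in(0,1)$. Then
$T_r=k^r$. A word, read cyclically, has trace $k^R$, where $R$ is the
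number of positions at which $A$ is followed by $B$. For a uniformly
random word, each of the $n+m$ positions has this property with
probability $nm/((n+m)(n+m-1))$. So $R$ has mean $r_*$, and as
$k\uparrow1$,
\[
\cA_{n,m}(A,B)-T_r=(r-r_*)(1-k)+O\bigl((1-k)^2\bigr).
\]

(ii) It suffices to treat $r=r_*$ and $A,B>0$. If $\min(n,m)=1$, then
$r_*=1$ and equality holds. For the other cases we use the convexity of
$T_r$ on $[1,\infty)$. To prove it, consider the analytic function
$z\mapsto B^{mz/2}A^{nz/2}$, which is bounded on vertical strips. On the
line $\Re z=1/r$, its norm in $L^{2r}(\cM,\tau)$ equals $T_r^{1/2r}$.
By complex interpolation of noncommutative $L^p$ spaces \cite{PX},
\[
T_r^{1/r}\le T_{r_0}^{(1-\theta)/r_0}\,T_{r_1}^{\theta/r_1}
\quad\text{when}\quad
\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1},\quad0\le\theta\le1,
\quad r_0,r_1\ge1.
\]
Put $\lambda=\theta r/r_1$. Then $r=(1-\lambda)r_0+\lambda r_1$, and
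\[
T_r\le T_{r_0}^{1-\lambda}T_{r_1}^{\lambda}
\le(1-\lambda)T_{r_0}+\lambda T_{r_1}.
\]

For $n=m\ge2$, the claim follows from \eqref{eq:diagonal}, because
\[
\frac1{2m-1}\cdot m+\frac{2m-2}{2m-1}\cdot\frac m2=\frac{m^2}{2m-1}=r_*.
\]
By symmetry, it remains to consider $m=2$. In \eqref{eq:twoB}, the terms
$j=0$ and $j=n$ equal $T_1$. Each of the others satisfies, by
\eqref{eq:gamma} and cyclicity of the trace,
\[
\tau(A^jBA^{n-j}B)=\int\frac{u^jv^{n-j}+u^{n-j}v^j}2\,d\gamma
\ge\int(uv)^{n/2}\,d\gamma=T_2.
\]
Hence
$\cA_{n,2}(A,B)\ge\frac2{n+1}T_1+\frac{n-1}{n+1}T_2\ge T_{2n/(n+1)}$,
and $2n/(n+1)=r_*$.
\end{proof}

\begin{remark}\label{rem:open}
For distinct $n,m\ge3$, Theorems~\ref{thm:words} and~\ref{thm:optimal}
place the least admissible exponent between $nm/(n+m-1)$ and
$\min(n,m)$. For fixed $m$, the two bounds have the same limit as
$n\to\infty$. We expect the smaller one to be the true value, but we
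have not proved this. The proof of Theorem~\ref{thm:diagonal} rests on
the exact formula \eqref{eq:A22}, for which we know no suitable
substitute when $p\ne1$.
\end{remark}

\end{document}
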